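\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\chara}{\mathrm{char}}
\DeclareMathOperator{\divi}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\tC}{\widetilde{C}}
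\newcommand{\tP}{\widetilde{P}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title[An elementary proof of the Chevalley--Weil formula]{On the Chevalley--Weil formula for singular curves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a proper reduced curve over an algebraically closed field, with an action of a finite group $G$, and let $\sE$ be a locally free $G$-sheaf on $C$. For tame actions, Q.~Liu and W.~Liu expressed the equivariant Euler characteristic of $\sE$ through the regular representation and local ramification modules, using the Lefschetz--Riemann--Roch theorem. We give a short proof of their formula that assumes no fixed point theorem, no Riemann--Roch or Riemann--Hurwitz formula, and nothing about the quotient curve. Its main step is multiplication by a single rational eigenfunction. The proof also shows that the formula holds unchanged for wild actions.
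\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group acting on a proper reduced curve $C$ over an algebraically closed field $k$, and let $\sE$ be a locally free $G$-sheaf on $C$. A formula of Chevalley--Weil type describes the class
\[
\chi_G(\sE)=[H^0(C,\sE)]-[H^1(C,\sE)]
\]
in the Grothendieck ring $R_k(G)$ of $G$-modules, in terms of the integer $\chi(\sE)$ and of data on the fixed loci. The first such formula \cite{CW34} concerned differentials on a compact Riemann surface. It was extended to locally free sheaves on connected smooth curves with a faithful tame action in \cite{EL80, Kan86, Nak86}, and to wild actions on such curves by K\"ock \cite[Theorem~3.1]{Koc04}. After work of Tong \cite{Ton22} on the canonical sheaf of certain nodal curves, Q.~Liu and W.~Liu \cite[Theorem~1.1]{LL25} proved the following theorem for all tame actions.

\begin{thm}[{= Theorem~\ref{thm: singular}}]\label{thm: main}
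Let a finite group $G$ act on a proper reduced curve $C$ over $k$. Every locally free $G$-sheaf $\sE$ of finite rank on $C$ satisfies
\[
\chi_G(\sE)=\frac{\chi(\sE)}{|G|}[k[G]]+\sum_{Z\subseteq C}\Gamma_G(\sE)_Z \quad\text{in } R_k(G)_\QQ.
\]
Here $Z$ runs through the points and the irreducible components of $C$, and the $\Gamma_G(\sE)_Z$ are the ramification modules of \cite{LL25}, recalled in Definitions~\ref{defn: smooth} and~\ref{defn: singular}. The term $\Gamma_G(\sE)_Z$ vanishes if the inertia group of $Z$ is trivial.
\end{thm}

The curve may be disconnected and have arbitrary singularities. The action need not be faithful, and we do not assume that it is tame.

The substance of the theorem lies in the smooth case, for which there are two established methods. One works with the quotient map $\pi\colon C\to C/G$ and the Riemann--Roch theorem on $C/G$. The degrees that this requires are obtained in \cite{EL80} from the cokernel of $\pi^*((\pi_*\sE)^G)\to \sE$, and in \cite{Ara22} from the residues of a Gauss--Manin connection. The other method, used in \cite{Koc04, Koc05, LL25} and in higher dimension in \cite{LLy25}, compares characters. It is quick, but only because the value of the character of $\chi_G(\sE)$ is quoted from the Lefschetz fixed point theorems of \cite{AS68, Don69, BFQ79}.

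We also compare characters, and observe that on a curve the fixed point formula has a proof of a few lines. Let $g\neq 1$ be an automorphism of a connected smooth curve, of finite order invertible in $k$, and let $\delta(\sE)$ be the difference between the two sides of that formula. Twisting $\sE$ by an invariant divisor does not change $\delta(\sE)$. On the other hand, if $f$ is a rational function with $gf=\xi f$ and $\xi\neq 1$, then twisting by $-\divi f$ multiplies all the eigenvalues of $g$ by $\xi$. These two facts force $\delta(\sE)=0$. No degree or genus is ever computed. Apart from basic properties of coherent cohomology and normalization, the only result we quote is that a class in $R_k(G)_\QQ$ is determined by its Brauer character.

Let us say what is taken from earlier work. The statement of the fixed point formula (Proposition~\ref{prop: trace}) is classical; for differentials it is Eichler's trace formula. Our contribution is the proof just described, of which we know no earlier account. Its ingredients are familiar. Changing a divisor one orbit at a time is the equivariant form of the usual induction in the Riemann--Roch theorem; compare Borne \cite{Bor03}. Eigenfunctions occur in the classical treatment of Eichler's formula, together with Riemann--Roch on the quotient \cite[V.2]{FK92}. The cancellation of a factor $1-\xi$ is in the spirit of the localization theorems of equivariant $K$-theory \cite{Qua79, Tho92}. The passage from traces to modules (Lemmas~\ref{lem: family} and~\ref{lem: local}) follows the computation of K\"ock \cite[Theorem~1.1 and Lemma~1.2]{Koc05}. The ramification modules and the reduction to the normalization are due to Liu and Liu. All of these steps are proved below.

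\medskip

\noindent{\bf Notation and Conventions.}
The field $k$ is algebraically closed, of any characteristic.
\begin{itemize}
\item A \emph{curve} is a proper reduced $k$-scheme of pure dimension one. Points are closed points, and components are irreducible components. Locally free sheaves have finite rank, and $\sF|_P$ is the fibre of $\sF$ at $P$.
\item Groups act on curves by $k$-automorphisms, and on functions by $gf=f\circ g^{-1}$. Local sections $s$ of a $G$-sheaf satisfy $g(fs)=(gf)(gs)$.
\item The \emph{inertia group} $G_Z$ of a point or component $Z$ consists of the elements of $G$ that fix $Z$ pointwise. The set of fixed points of $g$ on a curve $X$ is $X^g$.
\item For a smooth point $P$, we put $\theta_P=[\gm_P/\gm_P^2]\in R_k(G_P)$, where $\gm_P$ is the maximal ideal at $P$.
\end{itemize}

\section{Preliminaries}

\subsection{Brauer traces}
Let $G$ be a finite group, $R_k(G)$ the Grothendieck ring of finite-dimensional $k[G]$-modules, and $R_k(G)_\QQ=R_k(G)\otimes_\ZZ\QQ$. Write $G_\reg$ for the set of elements of $G$ whose order is invertible in $k$. Fix an embedding $\varphi$ of the group of roots of unity of $k$ into $\CC^*$. If $g\in G_\reg$ has eigenvalues $\xi_1,\dots,\xi_d$ on a $G$-module $V$, its \emph{Brauer trace} is
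\[
\tr_B(g;V)=\varphi(\xi_1)+\dots+\varphi(\xi_d).
\]
This defines a ring homomorphism $\tr_B(g;\cdot)\colon R_k(G)_\QQ\to\CC$, which factors through restriction to $\langle g\rangle$. Two elements of $R_k(G)_\QQ$ are equal if they have the same Brauer trace at every $g\in G_\reg$ (\cite[\S 18.2, Theorem~42 and Corollary~1]{Ser77}; in characteristic zero this is ordinary character theory).

For $\alpha\in R_k(G)_\QQ$, of virtual dimension $\dim\alpha=\tr_B(1;\alpha)$, set
\[
\alpha^\flat:=\alpha-\frac{\dim\alpha}{|G|}[k[G]].
\]
The map $\alpha\mapsto\alpha^\flat$ is linear. For a class in the Grothendieck ring of a subgroup, $\alpha^\flat$ is formed with respect to that subgroup.

\subsection{Permuted summands and induced modules}

\begin{lem}\label{lem: permute}
Let $g\in G_\reg$ and let $V=\bigoplus_{i\in I}V_i$ be a $\langle g\rangle$-module, where $I$ is a finite $\langle g\rangle$-set and $gV_i=V_{gi}$. Then $\tr_B(g;V)=\sum_{gi=i}\tr_B(g;V_i)$.
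\end{lem}

\begin{proof}
It is enough to show that the trace is zero when $I$ is a single orbit of length $m>1$. As $m$ divides the order of $g$, there is a primitive $m$-th root of unity $\xi\in k$. Fix $i\in I$. The operator acting as $\xi^j$ on $g^jV_i$ conjugates $g$ into $\xi g$. Hence $\tr_B(g;V)=\varphi(\xi)\tr_B(g;V)$, with $\varphi(\xi)\neq1$.
\end{proof}

In particular $\tr_B(g;k[G])=0$ for $g\neq1$, so that
\begin{equation}\label{eq: flat}
\tr_B(1;\alpha^\flat)=0,\qquad \tr_B(g;\alpha^\flat)=\tr_B(g;\alpha)\quad\text{for } g\in G_\reg\setminus\{1\}.
\end{equation}

\begin{lem}\label{lem: family}
Let $\Sigma$ be a $G$-set. For each $z\in\Sigma$, let $H_z\subseteq G$ be a subgroup and let $\alpha_z\in R_k(H_z)_\QQ$, with $\alpha_z=0$ for all but finitely many $z$. Suppose that conjugation by any $t\in G$ carries $(H_z,\alpha_z)$ to $(H_{tz},\alpha_{tz})$. Then, for $g\in G_\reg$,
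\[
\tr_B\Big(g;\sum_{z\in\Sigma}\frac{|H_z|}{|G|}\Ind_{H_z}^G\alpha_z\Big)=\sum_{z:\,g\in H_z}\tr_B(g;\alpha_z).
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem: permute}, applied to $\Ind_H^GV=\bigoplus_{t\in G/H}tV$, gives the usual formula
\[
|H|\,\tr_B(g;\Ind_H^G\alpha)=\sum_{t\in G:\,t^{-1}gt\in H}\tr_B(t^{-1}gt;\alpha).
\]
The trace to be computed is therefore $\frac1{|G|}\sum_{t\in G}\sum_{z:\,g\in H_{tz}}\tr_B(g;\alpha_{tz})$, and the inner sum does not depend on $t$.
\end{proof}

\section{The Chevalley--Weil formula for reduced curves}

\begin{setup}\label{setup}
In this section,
\begin{itemize}
\item $C$ is a curve with an arbitrary action of a finite group $G$;
\item $\sE$ is a locally free $G$-sheaf on $C$;
\item $\nu\colon\tC\to C$ is the normalization, with the induced action of $G$;
\item $\sS=\nu_*\sO_{\tC}/\sO_C$, and $M_P$ is the stalk of $\sE\otimes\sS$ at $P\in C$. It is a finite-dimensional $G_P$-module, which is zero unless $P$ is singular.
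\end{itemize}
\end{setup}

\subsection{The trace of an automorphism of a connected smooth curve}
The following proposition is the heart of the proof.

\begin{prop}\label{prop: trace}
Let $H=\langle g\rangle$ be a cyclic group whose order $n$ is invertible in $k$, acting nontrivially on a connected smooth curve $X$. Then $\lambda_P:=\tr_B(g;\theta_P)\neq1$ for every $P$ in the finite set $X^g$, and every locally free $H$-sheaf $\sF$ on $X$ satisfies
\[
\tr_B(g;\chi_H(\sF))=\sum_{P\in X^g}\frac{\tr_B(g;\sF|_P)}{1-\lambda_P}.
\]
\end{prop}

\begin{proof}
The $k$-linear operator $g$ on the function field $k(X)$ is not the identity, and it is annihilated by $T^n-1$, which splits over $k$ with simple roots. So there are $f\in k(X)^*$ and a root of unity $\xi\neq1$ such that
\[
gf=\xi f.
\]
If $P\in X^g$ and $f$ has order $m$ at $P$, then $f$ spans the line $\gm_P^m/\gm_P^{m+1}$, whose class is $\theta_P^m$. Thus $\lambda_P^m=\varphi(\xi)\neq1$, and $\lambda_P\neq1$. We may now define, for every $\sF$,
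\begin{equation}\label{eq: delta}
\delta(\sF):=\tr_B(g;\chi_H(\sF))-\sum_{P\in X^g}\frac{\tr_B(g;\sF|_P)}{1-\lambda_P}.
\end{equation}
We compute $\delta(\sF(-\divi f))$ in two ways.

Let $A\subset X$ be an $H$-orbit, regarded as a reduced divisor. By Lemma~\ref{lem: permute} and the exact sequence
\[
0\to\sF(-A)\to\sF\to\bigoplus_{P\in A}\sF|_P\to0,
\]
replacing $\sF$ by $\sF(-A)$ subtracts $\sum_{P\in A\cap X^g}\tr_B(g;\sF|_P)$ from the first term of \eqref{eq: delta}. It subtracts the same amount from the sum over $X^g$, because the numerator at $P$ is multiplied by $\lambda_P$ if $P\in A$, and is unchanged otherwise. Hence $\delta(\sF(-A))=\delta(\sF)$ for all $\sF$, and so also $\delta(\sF(A))=\delta(\sF)$. The divisor of $f$ is $H$-invariant, so it is an integral combination of orbits. Therefore
\[
\delta(\sF(-\divi f))=\delta(\sF).
\]

On the other hand, $s\mapsto fs$ is an isomorphism of sheaves $\sF\to\sF(-\divi f)$, and $g(fs)=\xi f\cdot gs$. So the eigenvalues of $g$ on the cohomology groups of $\sF(-\divi f)$, and on its fibres at the fixed points, are $\xi$ times those for $\sF$. Therefore
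\[
\delta(\sF(-\divi f))=\varphi(\xi)\,\delta(\sF).
\]
Since $\varphi(\xi)\neq1$, we conclude that $\delta(\sF)=0$.
\end{proof}

\subsection{The case of smooth curves}
Suppose in this subsection that $C$ is smooth, but not necessarily connected. For a point $P$ on a component $Y$, put $G_P^\circ=G_Y$. This is the kernel of the action of $G_P$ on $Y$, so it is normal in $G_P$. Let $e_P$ be its index.

\begin{defn}[{\cite[\S 3.1]{LL25}}]\label{defn: smooth}
For a component $Y$ and a point $P$ of $C$, set
\begin{align*}
\gamma_Y&=\chi_{G_Y}(\sE|_Y)^\flat\in R_k(G_Y)_\QQ,\\
\gamma_P&=\frac1{e_P}\Big(\sum_{d=0}^{e_P-1}d\,\theta_P^d\Big)\cdot[\sE|_P]\cdot\Big(\frac1{e_P}[k[G_P/G_P^\circ]]-1\Big)\in R_k(G_P)_\QQ.
\end{align*}
For $Z=Y$ or $Z=P$, the \emph{ramification module} is $\Gamma_G(\sE)_Z=\frac{|G_Z|}{|G|}\Ind_{G_Z}^G\gamma_Z$.
\end{defn}

A nontrivial automorphism of a component has finitely many fixed points. Hence $e_P=1$, and so $\gamma_P=0$, for all but finitely many $P$. Since $\sE$ is a $G$-sheaf, conjugation by $t\in G$ carries $(G_Z,\gamma_Z)$ to $(G_{tZ},\gamma_{tZ})$. Thus Lemma~\ref{lem: family} applies to this family.

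\begin{lem}\label{lem: local}
For $g\in G_P\cap G_\reg$, we have
\[
\tr_B(g;\gamma_P)=
\begin{cases}
0&\text{if } g\in G_P^\circ,\\[2pt]
\dfrac{\tr_B(g;\sE|_P)}{1-\tr_B(g;\theta_P)}&\text{if } g\notin G_P^\circ.
\end{cases}
\]
\end{lem}

\begin{proof}
The element $g$ fixes every coset in $G_P/G_P^\circ$ in the first case, and none in the second. So the last factor of $\gamma_P$ has trace $0$ or $-1$ respectively. In the second case, write $e=e_P$ and $\lambda=\tr_B(g;\theta_P)$. Then $\lambda\neq1$ by Proposition~\ref{prop: trace}, and $\lambda^e=1$ because $g^e\in G_P^\circ$. The assertion follows from
\[
(1-\lambda)\sum_{d=0}^{e-1}d\lambda^d=\sum_{d=1}^{e}\lambda^d-e\lambda^e=-e.\qedhere
\]
\end{proof}

\begin{thm}\label{thm: smooth}
If $C$ is smooth, then $\chi_G(\sE)^\flat=\sum_{Z\subseteq C}\Gamma_G(\sE)_Z$, where $Z$ runs through the points and components of $C$.
\end{thm}

\begin{proof}
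We compare Brauer traces at $g\in G_\reg$. By Lemma~\ref{lem: family}, the right-hand side has trace $\sum_{Z:\,g\in G_Z}\tr_B(g;\gamma_Z)$. By \eqref{eq: flat} and Lemma~\ref{lem: local}, both sides have trace zero at $g=1$, while at $g\neq1$ the right-hand side has trace
\begin{equation}\label{eq: rhs}
\sum_{Y:\,g\in G_Y}\tr_B(g;\chi_{\langle g\rangle}(\sE|_Y))+\sum_{P:\,g\in G_P\setminus G_P^\circ}\frac{\tr_B(g;\sE|_P)}{1-\tr_B(g;\theta_P)}.
\end{equation}
By \eqref{eq: flat} and Lemma~\ref{lem: permute}, applied to $H^i(C,\sE)=\bigoplus_YH^i(Y,\sE|_Y)$, the trace of the left-hand side at $g\neq1$ is
\[
\sum_{Y:\,gY=Y}\tr_B(g;\chi_{\langle g\rangle}(\sE|_Y)).
\]
The components on which $g$ is the identity give the first sum in \eqref{eq: rhs}. The remaining ones give the second sum, by Proposition~\ref{prop: trace}.
\end{proof}

\subsection{The case of singular curves}
We return to an arbitrary curve $C$ as in Set-up~\ref{setup}.

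\begin{defn}[{\cite[\S 3.2]{LL25}}]\label{defn: singular}
For a component $Y$ of $C$ with normalization $\tY\subseteq\tC$, and for a point $P\in C$, the \emph{ramification modules} are
\begin{align*}
\Gamma_G(\sE)_Y&=\Gamma_G(\nu^*\sE)_{\tY},\\
\Gamma_G(\sE)_P&=\sum_{\tP\in\nu^{-1}(P)}\Gamma_G(\nu^*\sE)_{\tP}-\frac{|G_P|}{|G|}\Ind_{G_P}^G\big([M_P]^\flat\big).
\end{align*}
\end{defn}

Only finitely many of these are nonzero. We have $G_{\tY}=G_Y$ and $G_{\tP}\subseteq G_P$, and $\flat$ is the zero map for the trivial group. It follows that $\Gamma_G(\sE)_Z=0$ whenever $G_Z$ is trivial.

\begin{thm}\label{thm: singular}
In Set-up~\ref{setup}, with $Z$ running through the points and components of $C$, we have
\[
\chi_G(\sE)=\frac{\chi(\sE)}{|G|}[k[G]]+\sum_{Z\subseteq C}\Gamma_G(\sE)_Z\quad\text{in } R_k(G)_\QQ.
\]
\end{thm}

\begin{proof}
As $\sE$ is locally free, there is an exact sequence of $G$-sheaves
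\[
0\to\sE\to\nu_*\nu^*\sE\to\sE\otimes\sS\to0.
\]
Put $M=H^0(C,\sE\otimes\sS)=\bigoplus_PM_P$. Since $\nu$ is finite and $\sS$ has finite support, this sequence and Theorem~\ref{thm: smooth} give
\[
\chi_G(\sE)^\flat=\chi_G(\nu^*\sE)^\flat-[M]^\flat=\sum_{\tZ\subseteq\tC}\Gamma_G(\nu^*\sE)_{\tZ}-[M]^\flat.
\]
Moreover,
\[
[M]^\flat=\sum_{P\in C}\frac{|G_P|}{|G|}\Ind_{G_P}^G\big([M_P]^\flat\big).
\]
Indeed, by \eqref{eq: flat} and Lemmas~\ref{lem: permute} and~\ref{lem: family}, both sides have trace $0$ at $1$ and trace $\sum_{P\in C^g}\tr_B(g;M_P)$ at any other $g\in G_\reg$. Substituting, we obtain $\chi_G(\sE)^\flat=\sum_Z\Gamma_G(\sE)_Z$ by Definition~\ref{defn: singular}.
\end{proof}

We end with a wild action on a singular curve, which falls outside the hypotheses of both \cite{LL25} and \cite{Koc04}.

\begin{ex}
Let $\chara(k)=3$, and let $G\cong S_3$ act on $\tC=\PP^1$ by the maps $x\mapsto\pm x+b$ with $b\in\FF_3$. Let $C$ be the cuspidal curve obtained by replacing the local ring at $\infty$ by $k+\gm_\infty^2$, and take $\sE=\sO_C$. The ring $R_k(G)$ has basis $1,\tau$, where $\tau$ is the sign character, and $[k[G]]=3(1+\tau)$.

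Each of the three points of $\FF_3$ has inertia group of order $2$ and ramification module $\frac1{12}(1-\tau)$. At $\infty\in\tC$ we have $e_\infty=6$ and $\theta_\infty=\tau$, so
\[
\gamma_\infty=\tfrac16(6+9\tau)\cdot\tfrac12(\tau-1)=\tfrac14(1-\tau).
\]
At the cusp $P$ we have $[M_P]=\tau$, whence $\Gamma_G(\sO_C)_P=\gamma_\infty-\tau^\flat=\frac34(1-\tau)$. All other inertia groups are trivial and $\chi(\sO_C)=0$. Theorem~\ref{thm: singular} thus gives $\chi_G(\sO_C)=1-\tau$, in agreement with $H^0(C,\sO_C)=k$ and $H^1(C,\sO_C)\cong M_P$.
\end{ex}

\end{document}
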